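\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\Nk}{{\mathsf N}}
\newcommand{\nk}{{\mathsf n}}
\newcommand{\Ex}{{\mathsf E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\fN}{f^{\widehat{\mathfrak{gl}}_N}}
\newcommand{\slN}{\widehat{\mathfrak{sl}}_N}

\title[Non-stationary Ruijsenaars functions and characters]
{A Short Proof of Shiraishi's Character Formula for Non-Stationary Ruijsenaars Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiraishi showed that the non-stationary Ruijsenaars function, specialized at a dominant
integrable weight, tends as $t\to q$ to the corresponding character of $\slN$ divided by
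$(p^N;p^N)_\infty$. We deduce this from the Weyl--Kac formula by one sign-reversing
involution, for all $N\geq 2$, all levels and all weights. No crystals, Gelfand--Tsetlin
bases or denominator identities are used. In an independent section we also shorten the
computation which expresses the function through screened vertex operators.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the series $\fN(x,p|s,\kappa|q,t)$ of Shiraishi \cite{S}, an
affine version of the Macdonald function. We give an elementary proof of the theorem stated
in the introduction of that paper \cite[Theorem 1.7]{S}, according to which the series
degenerates to the integrable characters of $\slN$. (See Theorem \ref{main} below.)
We also reprove its free field realization \cite[Theorem 2.13]{S}.
(See Theorem \ref{screening} in \S\ref{sec-screening}.)

Fix $N\geq 2$. All congruences and Kronecker deltas are taken modulo $N$.
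Denote by ${\mathsf P}$ the set of partitions. The indices of the variables $x_1,\ldots,x_N$
and $s_1,\ldots,s_N$, and those of an $N$-tuple
$\bl=(\lambda^{(1)},\ldots,\lambda^{(N)})\in{\mathsf P}^N$, are continued to $\Z$ with
period $N$. Write $|\bl|$ for the number of boxes of $\bl$, and put
\[
y_j=p\,x_{j+1}/x_j,\qquad
y^{\bl}=\prod_{j=1}^N\prod_{a\geq 1}y_{j+a-1}^{\lambda^{(j)}_a}.
\]

\begin{dfn}[\cite{S}]
For $\bl\in{\mathsf P}^N$ and $i,j\in\Z/N\Z$, write $\lambda=\lambda^{(i)}$,
$\eta=\lambda^{(j)}$, and put
\begin{equation}\label{Nek}
\begin{split}
\Nk_{ij}(u)={}&\prod_{\substack{b\geq a\geq 1\\ b-a\equiv j-i}}
\Bigl(u\frac{s_j}{s_i}q^{\lambda_{b+1}-\eta_a}\kappa^{b-a};q\Bigr)_{\lambda_b-\lambda_{b+1}}\\
&\times\prod_{\substack{b\geq a\geq 1\\ b-a\equiv i-j-1}}
\Bigl(u\frac{s_j}{s_i}q^{\lambda_a-\eta_b}\kappa^{a-b-1};q\Bigr)_{\eta_b-\eta_{b+1}}.
\end{split}
\end{equation}
The non-stationary Ruijsenaars function is the following power series in $y_1,\ldots,y_N$:
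\[
\fN(x,p|s,\kappa|q,t)=\sum_{\bl\in{\mathsf P}^N}t^{-|\bl|}\,y^{\bl}
\prod_{i,j=1}^N\frac{\Nk_{ij}(t)}{\Nk_{ij}(1)}.
\]
\end{dfn}

\begin{dfn}\label{weights}
Take an integer $K\geq 0$ and a partition $\mu=(\mu_1,\ldots,\mu_N)$ with
$\mu_1-\mu_N\leq K$. Continue $\mu$ to a non-increasing sequence $(\mu_j)_{j\in\Z}$ by
$\mu_{j+N}=\mu_j-K$, and put
\begin{equation}\label{spec}
s_j=q^{\mu_j-K(N-j)/N},\qquad \kappa=q^{-K/N}t^{-1},\qquad
\Lambda=\sum_{j=0}^{N-1}(\mu_j-\mu_{j+1})\Lambda_j .
\end{equation}
\end{dfn}

Here $\Lambda_j$ ($j\in\Z/N\Z$) are the fundamental weights of $\slN$. Let $\alpha_j$ be the
simple roots. As in \cite{S}, the character of the irreducible module $L(\Lambda)$ is
written in the principal gradation, that is, with $e^{\Lambda}=x^\mu$ and
$e^{-\alpha_j}=y_j$.

\begin{thm}[{\cite[Theorem 1.7]{S}}]\label{main}
With $s$, $\kappa$ and $\Lambda$ given by \eqref{spec},
\[
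\lim_{t\to q}x^\mu\fN(x,p|s,\kappa|q,q/t)=\frac{{\rm ch}\,L(\Lambda)}{(p^N;p^N)_\infty}.
\]
\end{thm}

The limit is taken coefficientwise. The parameter $q$ may be an indeterminate, or a nonzero
complex number which is not a root of unity.

As in \cite{S}, we first reduce the left hand side to a sum over cylindric $N$-tuples of
partitions. The real task is to evaluate this sum. In \cite{S} its value is quoted from the
work of Feigin, Finkelberg, Negut and Rybnikov on affine Gelfand--Tsetlin patterns
\cite{FFNR}. That result rests on Tingley's construction and decomposition of a crystal of
cylindric plane partitions \cite{T}, where the case $N=2$ needs a separate argument. Earlier
representation theoretic treatments of such tuples are \cite{DJKMO,JMMO}, and a recent one
through affine Yangians is \cite{BMRT}.

We replace this input by the involution of \S\ref{sec-involution}. Its idea, the exchange of
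the tails of two paths, is due to Lindstr\"om and to Gessel and Viennot \cite{Li,GV}, and was
adapted to cylindric partitions by Gessel and Krattenthaler \cite{GK}. The closest argument
known to us is that of Foda and Welsh \cite[\S\S2--3]{FW}. They obtain the case
$x_1=\cdots=x_N=1$ of the sum from a limit of the determinant formula of \cite{GK} and the
Macdonald identity. Our proof differs in two ways. The exchange is performed directly on
pairs consisting of a Weyl group element and an $N$-tuple of partitions, so it keeps all $N$
variables and needs no determinants or limits. The resulting identity is then divided by its
own level zero case, which makes the Macdonald identity unnecessary and produces the factor
$1/(p^N;p^N)_\infty$.

Section 2 computes the limit of each coefficient, and Section 3 completes the proof of
Theorem \ref{main}. Section 4 treats the screened vertex operators and plays no part in that
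proof. Our notation for products is $(u;q)_n=\prod_{0\leq i<n}(1-q^iu)$ for
$0\leq n\leq\infty$, and $(u;q,p)_\infty=\prod_{i,j\geq 0}(1-q^ip^ju)$.

\section{Coefficients of $\fN$: the limit $t\to q$}

Assume \eqref{spec}, and write $\fN(x,p|s,\kappa|q,q/t)=\sum_{\bl}C_\bl\,y^\bl$, where
$C_\bl=(t/q)^{|\bl|}\prod_{i,j}\Nk_{ij}(q/t)/\Nk_{ij}(1)$.

\begin{dfn}
For $\bl\in{\mathsf P}^N$ put $\nu_{j,a}=\mu_j-\lambda^{(j)}_a$ $(j\in\Z,\ a\geq 1)$.
We say that $\bl$ is cylindric if $\nu_{j,a}\geq\nu_{j+1,a}$ for all $j$ and $a$.
Let $G_\Lambda$ be the sum of $y^\bl$ over all cylindric $\bl$.
\end{dfn}

\begin{prp}\label{limit}
If $\bl$ is cylindric, then $C_\bl\to 1$ as $t\to q$. Otherwise $C_\bl=0$.
\end{prp}

\begin{proof}
It is convenient to let the indices run over $\Z$, as in \cite{LNS}. By \eqref{spec},
\[
\kappa^{j-i}s_j/s_i=q^{\mu_j-\mu_i}t^{i-j}\qquad(i,j\in\Z).
\]
Fix $1\leq i\leq N$ and $b\geq a\geq 1$, and put $r=b-a$. To these data we attach the
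$(a,b)$ term of the first product in $\Nk_{i,i+r}(u)$ and the $(a,b)$ term of the second
product in $\Nk_{i+r+1,i}(u)$. Every term of $\prod_{i,j}\Nk_{ij}(u)$ is obtained exactly once.
The two terms are
\[
(uq^{\nu_{i+r,a}-\nu_{i,b+1}}t^{-r};q)_{\nu_{i,b+1}-\nu_{i,b}}
\quad\text{and}\quad
(uq^{\nu_{i,b}-\nu_{i+r+1,a}}t^{r+1};q)_{\nu_{i,b+1}-\nu_{i,b}}.
\]
Index their factors by the integers $c$ with $\nu_{i,b}<c\leq\nu_{i,b+1}$, and put
$A=c-\nu_{i+r,a}$, $B=c-\nu_{i+r+1,a}$. We get
\begin{equation}\label{coef}
C_\bl=(t/q)^{|\bl|}\prod_{i,a,b,c}
\frac{(1-q^{1-A}t^{-r-1})(1-q^{B}t^{r})}{(1-q^{-A}t^{-r})(1-q^{B-1}t^{r+1})}.
\end{equation}
No denominator vanishes identically in $t$, because $r=0$ gives $A=c-\nu_{i,b}\geq 1$.

If $\bl$ is cylindric, then $B\geq A\geq c-\nu_{i,a}\geq c-\nu_{i,b}\geq 1$. At $t=q$, the
numerator and the denominator of each fraction in \eqref{coef} both equal
$(1-q^{-A-r})(1-q^{B+r})\neq 0$. Hence $C_\bl\to1$.

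Otherwise choose $1\leq i\leq N$ and $b$ with $\nu_{i,b}<\nu_{i+1,b}$ and $b$ maximal. This
is possible since $\nu_{j,b}=\mu_j$ for large $b$. Then
$\nu_{i,b}<\nu_{i+1,b}\leq\nu_{i+1,b+1}\leq\nu_{i,b+1}$. So \eqref{coef} has a factor with
$a=b$ and $c=\nu_{i+1,b}$. For this factor $r=B=0$, and its numerator is zero.
\end{proof}

\section{Cylindric partitions and $\slN$ characters}

\subsection{Weyl--Kac formula}
Let $W$ be the Weyl group of $\slN$, with simple reflections $r_j$ $(j\in\Z/N\Z)$, and let
$\rho=\Lambda_0+\cdots+\Lambda_{N-1}$. For $w\in W$, define $d_j(w)$ $(j\in\Z/N\Z)$ by
\[
w(\Lambda+\rho)=\Lambda+\rho-\sum_{j=1}^N d_j(w)\alpha_j .
\]
We use the following standard facts \cite[Proposition 3.12 and \S10.4]{K}, and no other
outside results. The vectors $d(w)$ lie in $\Z_{\geq0}^N$ and are pairwise distinct. The
weight $w(\Lambda+\rho)$ is dominant only for $w=1$. Finally,
\begin{equation}\label{WK}
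{\rm ch}\,L(\Lambda)=x^\mu\frac{\Delta_\Lambda}{\Delta_0},\qquad\text{where}\quad
\Delta_\Lambda=\sum_{w\in W}{\rm sgn}(w)\,y^{d(w)},\quad y^{d}=y_1^{d_1}\cdots y_N^{d_N}.
\end{equation}

\begin{lem}\label{key}
Let $Z=\sum_{\bl\in{\mathsf P}^N}y^\bl$. For all $K$ and $\mu$ as in
Definition \ref{weights}, $G_\Lambda=\Delta_\Lambda Z$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
For $K=0$ and $\mu=0$, a tuple is cylindric exactly when its $N$ components coincide.
Since $y_1\cdots y_N=p^N$, this gives
$G_0=\sum_{\lambda\in{\mathsf P}}p^{N|\lambda|}=1/(p^N;p^N)_\infty$.
By Proposition \ref{limit}, the limit in the theorem is $x^\mu G_\Lambda$. As $Z$ does not
depend on $\Lambda$, Lemma \ref{key} and \eqref{WK} yield
\[
x^\mu G_\Lambda=x^\mu\frac{\Delta_\Lambda}{\Delta_0}\,G_0
=\frac{{\rm ch}\,L(\Lambda)}{(p^N;p^N)_\infty}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{sec-involution}
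The product $\Delta_\Lambda Z$ is the sum of ${\rm sgn}(w)\,y^{d(w)}y^\bl$ over all pairs
$(w,\bl)\in W\times{\mathsf P}^N$. Each monomial comes from finitely many pairs.

Given $w$, put $m_j=\mu_j-d_j(w)+d_{j-1}(w)$ for $j\in\Z$. Then
\begin{equation}\label{label}
\langle w(\Lambda+\rho),\alpha_j^\vee\rangle=m_j-m_{j+1}+1 .
\end{equation}
Passing from $w$ to $r_jw$ adds this number to $d_j$. It therefore replaces $(m_j,m_{j+1})$
by $(m_{j+1}-1,m_j+1)$, and fixes $m_i$ for $i\not\equiv j,j+1$.

Encode the pair $(w,\bl)$ by $w$ and the array $\nu_{j,a}=m_j-\lambda^{(j)}_a$, with rows
$j\in\Z$ and columns $a\geq1$. For a given $w$, we obtain precisely the integer arrays such
that $\nu_{j+N,a}=\nu_{j,a}-K$, and row $j$ is non-decreasing and eventually equal to $m_j$.

Call $(j,a)$ a {\it defect} if $1\leq j\leq N$ and $\nu_{j,a}<\nu_{j+1,a}$. If there is no
defect, then $(m_j)$ is non-increasing, so $w=1$ by \eqref{label}. Hence the pairs without
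defects are the $(1,\bl)$ with $\bl$ cylindric, and they contribute $G_\Lambda$. We show that
the other pairs cancel.

Take the defect $(j,a)$ for which the triple $(a,\nu_{j,a},j)$ is lexicographically smallest.
Exchange the tails of rows $j$ and $j+1$ by
\begin{equation}\label{swap}
\widetilde\nu_{j,b+1}=\nu_{j+1,b}-1,\qquad
\widetilde\nu_{j+1,b}=\nu_{j,b+1}+1\qquad(b\geq a).
\end{equation}
Do the same in rows $j+kN$ and $j+1+kN$ for all $k\in\Z$, and keep all other entries.

\smallskip\noindent
{\it (i) The array $\widetilde\nu$ encodes a pair $(r_jw,\widetilde\bl)$.}
The new rows $j$ and $j+1$ end in $m_{j+1}-1$ and $m_j+1$. Monotonicity needs checking only
where the tails are attached. As $(j,a)$ is a defect, $\nu_{j,a}\leq\nu_{j+1,a}-1$. If $a>1$,
then $(j,a-1)$ is not a defect, so $\nu_{j+1,a-1}\leq\nu_{j,a-1}<\nu_{j,a+1}+1$.

\smallskip\noindent
{\it (ii) The map is an involution.}
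Since \eqref{swap} is its own inverse, it suffices to show that $(j,a)$ is selected again.
In the first $a$ columns, only the entries $\nu_{i,a}$ with $i\equiv j+1$ have changed. We have
\[
\widetilde\nu_{j+1,a}=\nu_{j,a+1}+1>\nu_{j,a}=\widetilde\nu_{j,a},
\]
so $(j,a)$ is still a defect, with the same triple. The only possible new competitor is
$(i,a)$ with $1\leq i\leq N$ and $i\equiv j+1$. Its triple is larger, because $K\geq0$ gives
$\widetilde\nu_{i,a}\geq\widetilde\nu_{j+1,a}>\widetilde\nu_{j,a}$.

\smallskip\noindent
{\it (iii) The monomial $y^{d(w)}y^\bl$ is preserved.}
Rows $j$ and $j+1$ contribute to $y^\bl$ the factor
\[
y_j^{\,m_j-\nu_{j,1}}\prod_{b\geq1}y_{j+b}^{\,(m_j+m_{j+1})-(\nu_{j,b+1}+\nu_{j+1,b})}.
\]
The map fixes $\nu_{j,1}$ and both sums in parentheses. It lowers $m_j$ by the number
\eqref{label}, and raises $d_j$ by the same number.

\smallskip
Since ${\rm sgn}(r_jw)=-{\rm sgn}(w)$, the pairs with a defect cancel. This proves
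Lemma \ref{key}, and with it Theorem \ref{main}. \qed

\section{Screened vertex operators and $\fN(x,p|s,\kappa|q,t)$}\label{sec-screening}

\subsection{Screened vertex operators}
In this section the parameters are generic, with $|q|,|\kappa|<1$. We recall the operators of
\cite[\S2]{S}, writing $\kappa,p$ for the $\kappa^{1/N},p^{1/N}$ used there. Let
$[k]\in\{0,\ldots,N-1\}$ be the residue of $k$. The bosons $\beta^i_n$
($i\in\Z/N\Z$, $n\neq0$) obey
\begin{equation}\label{boson}
[\beta^i_n,\beta^j_m]=n\,\frac{1-t^n}{1-q^n}\,
\frac{\kappa^{n[j-i]}-(q/t)^n\kappa^{n(N-[i-j])}}{1-\kappa^{nN}}\qquad\text{if } m=-n,
\end{equation}
and commute otherwise. For $n>0$ we have $\beta^i_n|0\rangle=0$ and
$\langle0|\beta^i_{-n}=0$, and $\langle 0|0\rangle=1$. With $\ell$ the length of $\lambda$, put
\begin{align*}
\phi_i(z)&=\,:\exp\Bigl(\sum_{n\neq0}\frac{\beta^i_n}{n}z^{-n}\Bigr):\,,\qquad
S_i(z)=\,:\phi_i(z)\,\phi_{i-1}(\kappa z)^{-1}:\,,\\
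\Phi^i_\lambda(z)&=\Bigl(\frac{(q/t;q)_\infty}{(q;q)_\infty}\Bigr)^{\ell}
\phi_{i-\ell}(\kappa^{\ell+1}z)\,S_{i-\ell+1}(\kappa^{\ell}q^{\lambda_\ell}z)\cdots
S_{i}(\kappa q^{\lambda_1}z),\\
\Phi^{i}(z|x)&=\sum_{\lambda\in{\mathsf P}}\Phi^{i}_\lambda(z)
\prod_{a\geq1}y_{a-i-1}^{\lambda_a}.
\end{align*}
As usual, a product of such operators means the normal ordered product multiplied by the
meromorphically continued contractions.

\begin{thm}[{\cite[Theorem 2.13]{S}}]\label{screening}
Put $x^{(j)}=(x_1,\ldots,x_j,tx_{j+1},\ldots,tx_N)$ and $v_{ij}=\kappa^{j-i}s_j/s_i$. Then
\begin{align*}
&\langle0|\Phi^0(1/s_N|x^{(N)})\,\Phi^1(1/s_{N-1}|x^{(N-1)})\cdots
\Phi^{N-1}(1/s_1|x^{(1)})|0\rangle\\
&\qquad=\prod_{1\leq i<j\leq N}
\frac{(v_{ij};q,\kappa^N)_\infty\,(qv_{ij};q,\kappa^N)_\infty}
{(tv_{ij};q,\kappa^N)_\infty\,(qv_{ij}/t;q,\kappa^N)_\infty}\cdot\fN(x,p|s,\kappa|q,t).
\end{align*}
\end{thm}

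\begin{rmk}
The arXiv text of \cite{S} has the arguments $s_1,\ldots,s_N$ on the left, in place of
$1/s_N,\ldots,1/s_1$. For $N=2$ this makes no difference. For $N\geq3$ the relabelling is
needed: it preserves the prefactor but not $\fN$, whose coefficient of $y_1$ is a nonconstant
function of $s_2/s_1$.
\end{rmk}

We record contractions additively, as is customary for Nekrasov factors and screening currents
\cite{NY,KP}. The product manipulations of \cite{S} then become one telescoping sum. The
argument includes the case $N=2$, whose proof is omitted in \cite{S}.

\subsection{Contractions}
Let $R$ be the ring of integral Laurent polynomials in $q,t,\kappa,s_1,\ldots,s_N$, and let
the bar invert all these variables. Consider the free $R$-module with basis $e_k$
($k\in\Z/N\Z$), and put $\sigma_k=e_k-\kappa e_{k+1}$. Define a form $\chi$, bar-linear in the
first argument and linear in the second, by $\chi(e_k,e_l)=-\kappa^{[k-l]}/(1-\kappa^N)$. Then
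\begin{equation}\label{dual}
\chi(e_k,\sigma_l)=-\delta_{k,l},\qquad \chi(\sigma_k,e_l)=\kappa^{-1}\delta_{k+1,l},\qquad
\chi(\sigma_k,\sigma_k)=-1 .
\end{equation}
For a monomial $v$ put $V(ve_k)=\phi_{-k}(v)$, and extend $V$ by
$V(X+Y)=\,:V(X)V(Y):$. Thus $V(v\sigma_k)=S_{-k}(v)$. Let $\Ex$ take sums to products, with
\[
\Ex[v]=\frac{(tv;q)_\infty}{(v;q)_\infty}=\exp\sum_{n>0}\frac{1-t^n}{1-q^n}\frac{v^n}{n},\qquad
\Ex\Bigl[\frac{v}{1-\kappa^N}\Bigr]=\frac{(tv;q,\kappa^N)_\infty}{(v;q,\kappa^N)_\infty}.
\]
Below, $\Ex$ is applied only to monomials involving $s$ or $\kappa$, and to $q^m/t$ with
$m\geq1$, so its values are finite and nonzero. The relations \eqref{boson} say that
\begin{equation}\label{Wick}
V(X)V(Y)=\Ex\bigl[\chi(X,Y)+(q/t)\overline{\chi(Y,X)}\bigr]\,V(X+Y).
\end{equation}
From the definition of $\Ex$,
\begin{equation}\label{one}
\Ex[(1-q)v]=\frac{1-tv}{1-v},\qquad
\Ex\bigl[(q/t)\overline{(1-q)v}\bigr]=t^{-1}\frac{1-tv}{1-v}.
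\end{equation}

Fix $\bl\in{\mathsf P}^N$. For $1\leq j\leq N$ and $a\geq1$, write $\lambda=\lambda^{(j)}$ and put
\begin{gather*}
D^j_a=s_j^{-1}\sum_{b\geq a}\kappa^{b+1}(q^{\lambda_{b+1}}-q^{\lambda_b})e_{j+b},\\
T^j_a=s_j^{-1}\kappa^aq^{\lambda_a}e_{j+a-1}+D^j_a,\qquad
U^j_a=s_j^{-1}\kappa^aq^{\lambda_a}\sigma_{j+a-1}.
\end{gather*}
Then $T^j_{a+1}=s_j^{-1}\kappa^{a+1}q^{\lambda_a}e_{j+a}+D^j_a$, so $T^j_a=U^j_a+T^j_{a+1}$.
For $a$ greater than the length $\ell$ of $\lambda$ we have $T^j_a=s_j^{-1}\kappa^ae_{j+a-1}$.
Therefore
\begin{equation}\label{Phi}
\Phi^{N-j}_{\lambda}(1/s_j)=\Ex[-q/t]^{\ell}\,V(T^j_{\ell+1})V(U^j_\ell)\cdots V(U^j_1).
\end{equation}
At $u=1$, each of the two products in \eqref{Nek} has the form $\prod(1-v)$. Let $\nk'_{ij}$
and $\nk''_{ij}$ be the corresponding sums $\sum v$.

\begin{lem}\label{tele}
For $1\leq i,j\leq N$,
\begin{gather}
\sum_{a\geq1}\chi(U^j_a,T^j_a)=(1-q)\nk'_{jj},\qquad
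\sum_{a\geq1}\chi(T^j_{a+1},U^j_a)=(1-q)\nk''_{jj},\label{self}\\
\chi(T^j_1,T^i_1)=\frac{s_j}{s_i}\chi(e_j,e_i)+(1-q)(\nk'_{ij}+\nk''_{ij}).\label{mutual}
\end{gather}
In \eqref{self}, the terms with $\lambda^{(j)}_a=0$ vanish.
\end{lem}

\begin{proof}
Write $\lambda=\lambda^{(i)}$, $\eta=\lambda^{(j)}$ and
$\varepsilon_a=\delta_{i,j+1}\kappa^{-1}q^{\lambda_a-\eta_a}s_j/s_i$. By \eqref{dual},
\begin{align*}
\chi(U^j_a,T^i_a)&=\varepsilon_a+\frac{s_j}{s_i}
\sum_{\substack{b\geq a\\ b-a\equiv j-i}}
\kappa^{b-a}q^{\lambda_{b+1}-\eta_a}(1-q^{\lambda_b-\lambda_{b+1}}),\\
\chi(T^j_{a+1},U^i_a)&=-\varepsilon_a+\frac{s_j}{s_i}
\sum_{\substack{b\geq a\\ b-a\equiv i-j-1}}
\kappa^{a-b-1}q^{\lambda_a-\eta_b}(1-q^{\eta_b-\eta_{b+1}}).
\end{align*}
Apart from $\pm\varepsilon_a$, the right hand sides sum over $a$ to $(1-q)\nk'_{ij}$ and
$(1-q)\nk''_{ij}$. For $i=j$ we have $\varepsilon_a=0$, which gives the claims about
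\eqref{self}. The two left hand sides add up to
$\chi(T^j_a,T^i_a)-\chi(T^j_{a+1},T^i_{a+1})$, and
$\chi(T^j_a,T^i_a)=\chi(e_j,e_i)s_j/s_i$ for large $a$. Summation over $a$ gives
\eqref{mutual}.
\end{proof}

\subsection{Proof of Theorem \ref{screening}}
Put $Q_{ij}=\Nk_{ij}(t)/\Nk_{ij}(1)$. Let $h^j_k=\sum_{a:\,j+a-1\equiv k}\lambda^{(j)}_a$ be
the contribution of $\lambda^{(j)}$ to the exponent of $y_k$ in $y^\bl$. Adding the lengths in
\eqref{Nek} with $b-a$ fixed, we see that $\nk'_{ij}$ has $h^i_j$ terms and $\nk''_{ij}$ has
$h^j_{i-1}$ terms.

Apply \eqref{Wick} to \eqref{Phi} from left to right. Since $\chi(U^j_a,U^j_a)=-1$, each
factor $\Ex[-q/t]$ changes one $\chi(U^j_a,T^j_{a+1})$ into $\chi(U^j_a,T^j_a)$. By
\eqref{self} and \eqref{one},
\begin{align*}
\Phi^{N-j}_{\lambda^{(j)}}(1/s_j)
&=\prod_{a=1}^{\ell}
\Ex\Bigl[\chi(T^j_{a+1},U^j_a)+(q/t)\overline{\chi(U^j_a,T^j_a)}\Bigr]\,V(T^j_1)\\
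&=t^{-h^j_j}Q_{jj}\,V(T^j_1).
\end{align*}
For $i<j$, the operator $V(T^j_1)$ stands to the left of $V(T^i_1)$. By \eqref{Wick},
\eqref{mutual} and \eqref{one}, their contraction is
\[
\Ex\Bigl[-\frac{(1-q/t)v_{ij}}{1-\kappa^N}\Bigr]\;t^{-h^j_i-h^i_{j-1}}\,Q_{ij}Q_{ji}.
\]
The first factors here form the prefactor in the theorem. The total exponent of $t^{-1}$ is
\[
\sum_{j=1}^N\Bigl(\sum_{k=1}^{j}h^j_k+\sum_{k=j}^{N-1}h^j_k\Bigr)
=|\bl|+\sum_{j=1}^N(h^j_j-h^j_N).
\]
For $j<N$, the substitution $x\mapsto x^{(j)}$ multiplies $y_j$ by $t$ and $y_N$ by $t^{-1}$,
and fixes the other $y_k$; for $j=N$ it is trivial. These substitutions cancel the last sum.
So, up to the prefactor, $\bl$ contributes $t^{-|\bl|}y^\bl\prod_{i,j}Q_{ij}$, which is its
term in $\fN$. \qed

\end{document}
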